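# A short proof that the Dirac comb maximizes the speed of periodic KPP waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Lin and Matano proved that, among nonnegative periodic measures $b$ of given mean, the Dirac comb maximizes the minimal wave speed of $u_t=u_{xx}+b\,u(1-u)$. We give a short, self-contained proof, which includes the existence of the minimal speed. We show directly that the squared speed is a maximum of affine functions of $b$. The proof uses no principal eigenvalue theory, no monotone semiflow theory, and no earlier result on travelling waves.

## 1. Introduction

Fix $L,\alpha>0$. For an $L$-periodic function or measure $g$, write $\langle g\rangle=L^{-1}\int_{[0,L)}g$. Let $\mathcal M$ be the set of nonnegative $L$-periodic measures $b$ with $\langle b\rangle=\alpha$, and let $\Lambda\subset\mathcal M$ consist of those with a $C^1$ density. Then $\mathcal M$ is the weak closure of $\Lambda$. It contains the Dirac comb
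$$h=\alpha L\sum_{k\in\mathbb Z}\delta_{(k+1/2)L}.$$

For $b\in\mathcal M$ consider
$$u_t=u_{xx}+b\,f(u),\qquad f(u)=u(1-u).\tag{1}$$
As in [7], *solution* means mild solution: $u$ is continuous, is bounded on compact time intervals, and satisfies
$$u(t)=G_{t-s}*u(s)+\int_s^tG_{t-\tau}*\big(bf(u(\tau))\big)\,d\tau\qquad(s<t),\tag{2}$$
where $G_t$ is the heat kernel. Such a function satisfies (1) in distributions.

A *wave of speed* $c>0$ is a solution $u:\mathbb R^2\to[0,1]$ with
$$u(x+L,t+L/c)=u(x,t),\tag{3}$$
such that $u(-\infty,t)=1$ and $u(+\infty,t)=0$, locally uniformly in $t$.

**Theorem A** (Liang–Lin–Matano [7]). *For each $b\in\mathcal M$ there is $c^*(b)>0$ such that a wave of speed $c$ exists if and only if $c\ge c^*(b)$. Left-moving waves have the same threshold. Moreover,*
$$c^*(h)=\max_{b\in\mathcal M}c^*(b)=\sup_{b\in\Lambda}c^*(b),$$
*and $c^*(b)<c^*(h)$ for every $b\in\Lambda$.*

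### Previous proofs

For smooth $b$, the minimal speed exists and equals $\min_{\lambda>0}k(\lambda)/\lambda$. Here $k(\lambda)$ is the periodic principal eigenvalue of $(\partial_x-\lambda)^2+b$; see [1, 2, 3, 6, 12].

The proof in [7] extends this to measures. It constructs nonlinear and linear semiflows, applies the Krein–Rutman theorem, and verifies the hypotheses of Weinberger's theory [12]. It then compares $b$ with $h$ using a convolution of the eigenfunction and the weak continuity of $k$ in $b$.

The shortest existing route that I know replaces this last comparison by Nadin's formula [9], which was extended to measures by Liang and Matano [8] (see also [13]). With
$$\mathcal P=\{p\in H^1(\mathbb R/L\mathbb Z):\ p>0,\ \langle p\rangle=1\},$$
the formula reads
$$k(\lambda)=\max_{p\in\mathcal P}\Big(\langle bp\rangle-\Big\langle\frac{p'^2}{4p}\Big\rangle+\frac{\lambda^2}{\langle1/p\rangle}\Big).$$
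The comparison then reduces to $\langle bp\rangle\le\alpha\max p$. This route still needs the machinery that connects $k$ to waves for measure coefficients, which takes up most of [7].

### What is new

We bypass both $k$ and that machinery. Define
$$J(b,p)=\frac{4\langle bp\rangle-\langle p'^2/p\rangle}{\langle1/p\rangle},\qquad \sigma(b)=\Big(\sup_{p\in\mathcal P}J(b,p)\Big)^{1/2}.$$

**Theorem B.** *For $b\in\mathcal M$, a wave of speed $c$ exists if and only if $c\ge\sigma(b)$.*

One maximizer $p$ does all the work.

- Moving the mass of $b$ to a maximum point of $p$ solves the optimization problem (§2).
- Averaging $\log u$ against a moving cutoff of $p$ excludes all speeds $c<\sigma$ (§3).
- The Euler–Lagrange equation of $p$ gives a supersolution. This yields waves for all $c\ge\sigma$ at once, with no nontrivial subsolution and no separate critical case (§4).

Theorem A is complete at the end of §4. The proof also gives $c^*(b)<c^*(h)$ for *every measure* $b$ that is not a translate of $h$. It improves the bound $c^*(b)^2\le4\alpha+4\alpha^2L^2$ of [7] to $4\alpha+\alpha^2L^2$. In §5 we recover the remaining assertions of the main theorems of [7]: the eigenvalue characterization and the spreading property.

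**Credit.** The expression for $\sigma$ results from exchanging $\min_\lambda$ and $\max_p$ in Nadin's formula. Schroeder [11] has a formula of similar shape for the decay of Green's functions. The contribution here is the direct link between $\sigma$ and the nonlinear equation. Testing the equation for $\log u$ goes back to Nash [10], and the resulting functional is of Donsker–Varadhan type [5]. Section 4 adapts the ideas of a forced monotone iteration [12] and of normalizing by translation before taking a limit [4]. No result of these papers is used.

### Conventions

The change $u(x,t)\mapsto u(Lx,L^2t)$ replaces $(L,\alpha,c,\sigma)$ by $(1,\alpha L^2,cL,\sigma L)$. **We therefore take $L=1$.** Let $\eta_n\ge0$ be standard compactly supported mollifiers on $\mathbb R$.

## 2. The variational problem

For $c\in\mathbb R$ and $p\in\mathcal P$, put
$$F_c(p)=\langle bp\rangle-\Big\langle\frac{(p'-c)^2}{4p}\Big\rangle=\frac{\langle1/p\rangle}{4}\big(J(b,p)-c^2\big).\tag{4}$$
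The two expressions agree because $\langle p'/p\rangle=0$.

**Lemma 1.** *The number $\sigma=\sigma(b)$ satisfies $4\alpha\le\sigma^2\le4\alpha+\alpha^2$, and the supremum defining it is attained. For any maximizer $p$, set*
$$w=\frac{p'-\sigma}{2p},\qquad\lambda=-\langle w\rangle=\frac\sigma2\langle1/p\rangle .$$
*Then $\lambda\ge\sqrt\alpha$, $\langle|w|\rangle\le C(\alpha)$, and, in distributions,*
$$w'+w^2+b=\lambda\sigma.\tag{5}$$

*Proof.* Let $p\in\mathcal P$ and $D=\langle p'^2/p\rangle^{1/2}$. By Cauchy–Schwarz,
$$\langle1/p\rangle\ge1,\qquad\langle|p'|\rangle\le D,\qquad\langle|(\log p)'|\rangle\le D\langle1/p\rangle^{1/2}.$$
Since $p$ is periodic and takes the value $1$, we have $\max p\le1+D/2$. Thus
$$\langle1/p\rangle J(b,p)\le4\alpha+2\alpha D-D^2\le4\alpha+\alpha^2.$$
Together with $J(b,1)=4\alpha$, this gives the bounds on $\sigma$.

If $J(b,p)\ge4\alpha$, the same inequality gives $D\le2\alpha$ and $\langle1/p\rangle\le1+\alpha/4$. Hence $\|\log p\|_\infty$ and $\|p\|_{H^1}$ are bounded in terms of $\alpha$. A maximizing sequence therefore has a subsequence converging uniformly, and weakly in $H^1$, to some $p\in\mathcal P$. The term $\langle p'^2/p\rangle$ is lower semicontinuous under this convergence, and the other terms converge. So $p$ is a maximizer. These estimates also give the bounds on $\lambda$ and $w$.

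By (4), any maximizer $p$ maximizes $F_\sigma$ on $\mathcal P$, with $F_\sigma(p)=0$. The Euler–Lagrange equation, with multiplier $\gamma$, is
$$\langle bq-wq'+w^2q\rangle=\gamma\langle q\rangle\qquad\text{for all }q\in H^1(\mathbb R/\mathbb Z).$$
Taking $q=p$ and using $p'=2pw+\sigma$ gives $\gamma=F_\sigma(p)+\lambda\sigma=\lambda\sigma$. ∎

Clearly $\sigma(b)$ is invariant under translation and reflection of $b$. The smooth coefficient $b_n=\eta_n*b\in\Lambda$ is an average of translates of $b$, and $J$ is affine in $b$. Hence $J(b_n,p)\le\sigma(b)^2$ for every $p$. Also $J(b_n,p)\to J(b,p)$. Therefore
$$\sigma(b_n)\le\sigma(b),\qquad\sigma(b_n)\to\sigma(b).\tag{6}$$

**Proof of Theorem A from Theorem B.** Theorem B gives $c^*=\sigma$, and reflection handles left-moving waves.

Let $p$ be a maximizer for $b$, let $y$ be a maximum point of $p$, and put $h_y=\alpha\sum_k\delta_{y+k}$. Since $\langle bp\rangle\le\alpha p(y)=\langle h_yp\rangle$,
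$$\sigma(b)^2=J(b,p)\le J(h_y,p)\le\sigma(h)^2.$$
If $\sigma(b)=\sigma(h)$, then $p$ is also a maximizer for $h_y$, with the same $w$ and $\lambda$. Equation (5) then forces $b=h_y$. In particular the inequality is strict for $b\in\Lambda$. Finally, (6) applied to $h$ gives $\sup_\Lambda\sigma=\sigma(h)$. ∎

## 3. There are no waves of speed less than $\sigma$

**Lemma 2.** *Let $0<c_0<\sigma(b)$. There are $N,\delta>0$ with the following property. For each $|c|\le c_0$ there is a continuous function $\rho$ such that:*

1. *$\rho(\cdot,t)$ is a probability density supported in $I_c(t)=\{x:|x-ct|\le N+1\}$.*
2. *For every positive solution $u$ of (1), the function*
$$E_c(t)=\int\rho(x,t)\log u(x,t)\,dx$$
*is nondecreasing on any time interval throughout which $u(\cdot,t)\le\delta$ on $I_c(t)$.*

*Proof.* Let $p$ be a maximizer and $P(x)=\int_0^xp$. Then $P(x+1)=P(x)+1$ and $|P(x)-x|\le1$. For a positive integer $N$, define the $C^1$ function
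$$\zeta(z)=\frac1N\cos^2\Big(\frac{\pi z}{2N}\Big)\mathbf 1_{\{|z|<N\}}.$$
Pairing points at distance $N$ and using $\cos^2+\sin^2=1$ gives
$$\sum_{k\in\mathbb Z}\zeta(z+k)=1,\qquad\sum_{k\in\mathbb Z}\zeta'(z+k)=0,\qquad\sum_{k\in\mathbb Z}\frac{\zeta'^2}{\zeta}(z+k)=\frac{\pi^2}{N^2}.$$
The first two identities hold for all $z$, and the third for $z\notin\mathbb Z$. We read $0/0$ as $0$.

Set
$$\rho=p(x)\,\zeta(P(x)-ct),\qquad j=c\,\zeta(P(x)-ct).$$
Then $\rho_t+j_x=0$ and $\rho_x-j=(p'-c)\zeta+p^2\zeta'$. Summing over periods and using the three identities, we obtain
$$\int\rho\,dx=1,\qquad\int\rho\,db=\langle bp\rangle,$$
$$\int\frac{(\rho_x-j)^2}{4\rho}\,dx=\Big\langle\frac{(p'-c)^2}{4p}\Big\rangle+\frac{\pi^2\langle p^3\rangle}{4N^2}=:A.$$

Mollify in $x$, putting $v=\eta_n*u>0$ and $g=\eta_n*(bf(u))$. Then $v_t=v_{xx}+g$ holds classically, since the right side is continuous. So $\ell=\log v$ satisfies $\ell_t=\ell_{xx}+\ell_x^2+g/v$. Integrating by parts and completing the square,
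$$\frac d{dt}\int\rho\,\ell\,dx=\int\Big(\rho\,\ell_x^2-(\rho_x-j)\ell_x+\frac{\rho g}{v}\Big)dx\ \ge\ \int\frac{\rho g}v\,dx-A.$$
Integrate in time and let $n\to\infty$. Since $v\to u$ locally uniformly and $g\to bf(u)$ weakly as measures,
$$E_c(t_2)-E_c(t_1)\ge\int_{t_1}^{t_2}\Big(\int\rho\,(1-u)\,db-A\Big)dt\qquad(t_1<t_2).$$
When $u\le\delta$ on $I_c(t)$, the integrand is at least
$$F_c(p)-\delta\langle bp\rangle-\frac{\pi^2\langle p^3\rangle}{4N^2}.$$
By (4), $F_c(p)\ge F_{c_0}(p)>0$. So this quantity is positive for large $N$ and small $\delta$, chosen independently of $c$. ∎

Any solution with $0\le u\le1$ satisfies, by (2),
$$u(t)\ge G_{t-s}*u(s)\qquad(s<t).\tag{7}$$
In particular, waves are positive.

Suppose that $u$ is a wave of speed $c<\sigma(b)$, and choose $c_0\in(c,\sigma(b))$. The interval $I_{c_0}(t)$ outruns the wave: by (3) and the limit at $x=+\infty$,
$$\max_{I_{c_0}(t)}u(\cdot,t)\to0\qquad\text{as }t\to\infty.$$
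Hence $E_{c_0}(t)\to-\infty$. But Lemma 2 says that $E_{c_0}$ is eventually nondecreasing. This contradiction proves the "only if" part of Theorem B.

## 4. There are waves of every speed $c\ge\sigma$

Measure coefficients are controlled by one inequality. For $b\in\mathcal M$ and $g\in W^{1,1}(\mathbb R)$,
$$\int|g|\,db\le\alpha\sum_{k\in\mathbb Z}\max_{[k,k+1]}|g|\le\alpha\big(\|g\|_1+\|g'\|_1\big).\tag{8}$$
For a translate of $G_t$, the right side equals $\alpha(1+(\pi t)^{-1/2})$, which is integrable at $t=0$.

**Lemma 3.** *Let $b_n\to b$ weakly in $\mathcal M$ and $\|r_n\|_\infty\to0$. Let $u_n$ be uniformly bounded mild solutions of*
$$u_t=u_{xx}+b_nf(u)+r_n\qquad\text{for }t\ge T_n.$$
*Suppose either that $T_n\to-\infty$, or that $T_n=0$ and $u_n(0)=u_0\in C_c(\mathbb R)$ for all $n$. Then a subsequence converges locally uniformly to a uniformly continuous solution of (1), on $\mathbb R^2$ or on $\mathbb R\times[0,\infty)$ respectively.*

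*Proof.* Let $\Gamma(x,t)=G_t(x)\mathbf 1_{\{0<t<1\}}$. For $T_n\le s\le t\le s+1$, the integral term in Duhamel's formula is the space-time convolution of $\Gamma$ with $\mathbf 1_{\{\tau>s\}}(b_nf(u_n)+r_n)$. Both $\Gamma$ and $\Gamma_x$ belong to $L^1(\mathbb R^2)$, where translation is continuous. So by (8), this term has a modulus of continuity independent of $n$ and $s$.

The other term, $G_{t-s}*u_n(s)$, is uniformly Lipschitz for $t-s\ge1/2$. In the second case, with $s=0$, it is a fixed uniformly continuous function. Arzelà–Ascoli now gives a subsequence with a uniformly continuous limit $u$.

For each $\tau$, we have $b_nf(u_n(\tau))\to bf(u(\tau))$ against test functions in $C_c^\infty$. By (8) and density, the same holds against translates of $G_{t-\tau}$. Dominated convergence in $\tau$, again using (8), gives (2). ∎

Fix $c\ge\sigma(b)$ and let $b_n=\eta_n*b$.

**Step 1: a supersolution.** Let $w_n,\lambda_n$ be given by Lemma 1 for $b_n$. Bootstrapping in (5) shows that $w_n$ is smooth. Put
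$$\theta=\lambda_nct+\int_0^xw_n,\qquad V=\frac{e^\theta}{1+e^\theta}.$$
Then $V$ satisfies (3), has bounded derivatives, and increases in $t$ from $0$ to $1$. We have $V_t=\lambda_ncf(V)$ and $V_x=w_nf(V)$. Hence, by (5) and (6),
$$V_t-V_{xx}-b_nf(V)=\big[\lambda_n(c-\sigma(b_n))+2w_n^2V\big]f(V)\ge0.\tag{9}$$

**Step 2: a forced equation.** With $\varepsilon=1/n$, we solve
$$u_t=u_{xx}+b_nf(u)+\varepsilon(V-u)\qquad\text{on }\mathbb R^2.\tag{10}$$
Let $K=\max b_n$. On bounded functions, the inverse of $\partial_t-\partial_x^2+K+\varepsilon$ is
$$Rg(t)=\int_0^\infty e^{-(K+\varepsilon)s}\,G_s*g(t-s)\,ds.$$
This is convolution with a nonnegative kernel in $L^1(\mathbb R^2)$, so $Rg$ is uniformly continuous. Define
$$\mathcal Tu=R\big(Ku+b_nf(u)+\varepsilon V\big).$$
Since $f'\ge-1$ on $[0,1]$, the map $\mathcal T$ preserves order on functions with values in $[0,1]$. It also preserves (3) and the property of being nondecreasing in $t$. We have $\mathcal T0\ge0$, and $\mathcal TV\le V$ by (9).

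The iterates $\mathcal T^k0$ therefore increase to a fixed point $u_n$ with $0\le u_n\le V$. It is uniformly continuous, solves (10), satisfies (3), and is nondecreasing in $t$.

As $t\to-\infty$, we have $u_n\le V\to0$. As $t\to+\infty$, $u_n$ tends to a continuous function $U(x)\in[0,1]$. This limit is periodic by (3), and in distributions it satisfies
$$-U''=b_nf(U)+\varepsilon(1-U).$$
Both terms on the right are nonnegative, so integration over a period gives $U\equiv1$. We may therefore translate $u_n$ in time so that $u_n(0,0)=1/2$.

**Step 3: the limit.** The forcing term in (10) is at most $1/n$ in absolute value. By Lemma 3, a subsequence of $u_n$ converges to a uniformly continuous solution $u:\mathbb R^2\to[0,1]$ of (1). It satisfies (3), is nondecreasing in $t$, and has $u(0,0)=1/2$.

As $t\to\pm\infty$, $u$ converges locally uniformly to periodic functions $U_\pm$ with $U_\pm''=-bf(U_\pm)\le0$. A periodic concave function is constant. Since $b\ne0$, it follows that $f(U_\pm)=0$. As $U_-\le1/2\le U_+$, we get $U_-=0$ and $U_+=1$.

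The identity $u(x+k,t)=u(x,t-k/c)$, for $k\in\mathbb Z$, now gives the required limits as $x\to\pm\infty$. Thus $u$ is a wave of speed $c$. **This completes the proofs of Theorems B and A.** ∎

## 5. Two complements

This section is not needed for Theorem A. It shows that $c^*(b)=\sigma(b)$ also equals the two other speeds considered in [7].

**Proposition 4** (eigenvalue characterization). *The number $\sigma=\sigma(b)$ is the least $c$ for which there are $\lambda>0$ and a positive continuous periodic $\psi$ satisfying, in distributions,*
$$-\psi''+2\lambda\psi'-b\psi=(\lambda^2-\lambda c)\psi.$$

*Proof.* For $\phi=e^{-\lambda x}\psi$, the equation reads $\phi''+b\phi=\lambda c\phi$. It makes $\phi''$ a measure, so $\phi\in H^1_{\rm loc}$. Multiplying or dividing test functions by $\phi$ shows that the problem is equivalent to
$$z'+z^2+b=\lambda c,\qquad\langle z\rangle=-\lambda,$$
for the periodic function $z=\phi'/\phi\in L^2_{\rm loc}$.

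Lemma 1 provides a solution with $c=\sigma$. Conversely, testing any solution against a maximizer $p$ gives
$$\lambda(c-\sigma)=\langle bp+pz^2-(p'-\sigma)z\rangle\ge F_\sigma(p)=0.\qquad∎$$

**Proposition 5** (spreading). *Let $u_0\in C_c(\mathbb R)$ be nonnegative and not identically zero. Then (1) has a unique solution for $t\ge0$ with $u(0)=u_0$. As $t\to\infty$:*

1. *$u\to0$ uniformly on $\{|x|\ge c_1t\}$ if $c_1>\sigma(b)$.*
2. *$u\to1$ uniformly on $\{|x|\le c_1t\}$ if $0<c_1<\sigma(b)$.*

*Proof.* Suppose that two solutions agree at time $s$. By (2) and (8), their uniform distance $d$ on $\mathbb R\times[s,s+\tau]$ satisfies $d\le C(\tau+\sqrt\tau)d$. Taking $\tau$ small gives uniqueness.

Let $u_n$ be the classical solution with coefficient $b_n=\eta_n*b$ and datum $u_0$. The maximum principle gives
$$0\le u_n\le\max(1,\|u_0\|_\infty),\qquad u_n(t)\le1+G_t*u_0,$$
and shows that $u_n$ is monotone in $u_0$. By Lemma 3, the solution $u$ exists and inherits these properties.

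*Proof of 1.* Write $\sigma=\sigma(b)$. By (5) and (6), $\exp(\lambda_n\sigma t+\int_0^xw_n)$ is a supersolution of $v_t=v_{xx}+b_nv$. Since $f(u)\le u$ and $\langle|w_n|\rangle\le C(\alpha)$, comparison gives $u_n\le Ce^{-\lambda_n(x-\sigma t)}$ with $C$ independent of $n$. Hence
$$u(x,t)\le Ce^{-\sqrt\alpha\,(x-\sigma t)}\qquad\text{for }x\ge\sigma t.$$
Reflection handles $x\le-\sigma t$.

*Proof of 2.* The bound $u\le1+G_t*u_0$ gives the upper estimate. For the lower estimate we may replace $u_0$ by $\min(u_0,1)$, so that $0<u\le1$ for $t>0$. Choose $c_0\in(c_1,\sigma)$ and take $N,\delta$ from Lemma 2.

For each $a>0$ there is $\kappa(a)>0$ such that, for all $t\ge1$ and all closed intervals $I$ of length $2N+2$,
$$\max_Iu(\cdot,t)\ge a\quad\Longrightarrow\quad\min_Iu(\cdot,t)\ge\kappa(a).\tag{11}$$
Indeed, if $u(y,t)\ge a$, uniform continuity gives $u(\cdot,t-r)\ge a/2$ on $[y-r,y+r]$, for some $r=r(a)\in(0,1)$. Now apply (7).

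Let $|c|\le c_0$. By (11) and Lemma 2, the continuous function $E_c$ is nondecreasing on every subinterval of $[1,\infty)$ where $E_c<\log\kappa(\delta)$. Therefore $E_c(t)\ge\log a$ for all $t\ge1$, where
$$a=\min\Big\{\kappa(\delta),\ \min_{|x|\le c_0+N+1}u(x,1)\Big\}>0.$$
So $\max_{I_c(t)}u(\cdot,t)\ge a$, and (11) gives $u(ct,t)\ge\kappa(a)$. Thus $u\ge\kappa(a)$ on $\{t\ge1,\ |x|\le c_0t\}$.

Now let $t_n\to\infty$ and $|x_n|\le c_1t_n$. By Lemma 3, a subsequence of $u(x+\lfloor x_n\rfloor,t+t_n)$ converges to a solution $v$ on $\mathbb R^2$ with $\kappa(a)\le v\le1$. It suffices to show that $m=\inf v$ equals $1$.

Translating $v$ in the same way along a minimizing sequence gives a solution $\tilde v:\mathbb R^2\to[m,1]$ with $\tilde v(x_0,0)=m$ for some $x_0$. By (7), $\tilde v\equiv m$ for $t<0$. Hence $f(m)=0$, and $m=1$ because $m>0$. ∎
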